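\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\col}{col}

\title[Base sizes of imprimitive linear groups]{A short proof of the base size
formula for imprimitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base size, imprimitive linear group, distinguishing number, Gaussian
binomial coefficient}

\begin{document}

\begin{abstract}
Fawcett and Praeger gave an exact formula and a logarithmic formula for the base
size of $\GL_d(q)\wr L$ on $V_d(q)^\ell$, where $L\leq S_\ell$. We derive the
first from one matrix equation and the second from one elementary inequality,
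using nothing beyond basic linear algebra. The proof shows that the exact formula
must be lowered by one when $(d,q)=(1,2)$ and the distinguishing number of $L$ is
a power of $2$. It also shortens and sharpens their application to Pyber's
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The elements of a permutation group can often be told apart by the images of very
few points. If $G$ is a permutation group on $\Omega$, then a subset of $\Omega$
with trivial pointwise stabiliser is called a \textit{base}, and the least
cardinality of such a subset is the \textit{base size} $b_\Omega(G)$. Similarly,
a colouring of $\Omega$ is \textit{distinguishing} if no non-identity element of
$G$ preserves the colour of every point, and the least number of colours in such
a colouring is the \textit{distinguishing number} of $G$.

Write $V_d(q)$ for the space of row vectors of length $d$ over $\mathbb{F}_q$,
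and let $L$ be a permutation group on $[\ell]:=\{1,\ldots,\ell\}$. The main
theorem of Fawcett and Praeger \cite[Theorem 1.1]{FP} expresses the base size of
the imprimitive linear group $\GL_d(q)\wr L$ through the distinguishing number of
$L$. Our purpose is to give a short, self-contained proof of that theorem, in the
following form.

\begin{thm}
\label{thm:main}
Let $V:=V_d(q)^\ell$, where $d,\ell\geq 1$ and $q$ is a prime power, and let
$L\leq S_\ell$ have distinguishing number $D$. Put
\[
s:=\min\left\{k\geq 0:\tbinom{d+k}{d}_q\geq D\right\},\qquad
t:=\left\lceil\tfrac{\log D}{d\log q}\right\rceil .
\]
\begin{itemize}
\item[(i)] We have $b_V(\GL_d(q)\wr L)=d+s$, unless $(d,q)=(1,2)$ and
$D\in\{1,2,4,8,\ldots\}$, in which case the base size is $d+s-1=d+t-1$.
\item[(ii)] We have $t-1\leq s\leq t$.
\end{itemize}
Hence, in every case, $b_V(\GL_d(q)\wr L)=d+t+c$ with $c\in\{-1,0\}$.
\end{thm}

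\begin{rem}
The exception in (i) does not appear in \cite{FP}, but it is necessary. For
example, $\GL_1(2)\wr S_2$ is generated by the map exchanging the coordinates of
$\mathbb{F}_2^2$, so $\{(1,0)\}$ is a base, whereas $d+s=2$. The proof of
\cite[Lemma 4.1]{FP} assumes that a base for $\GL_d(q)$ spans $V_d(q)$, and this
fails for the trivial group $\GL_1(2)$. The value $\lceil\log_2D\rceil$ that we
obtain for $(d,q)=(1,2)$ agrees with \cite[Lemma 2.1]{DHM}. The other results in
the introduction of \cite{FP} are not affected.
\end{rem}

The proof in \cite{FP}, which is the only earlier proof known to us, has three
stages. A theorem of Bailey and Cameron \cite[Theorem 2.13]{BC} on product
actions reduces the problem to counting the orbits of $\GL_d(q)$ on ordered
multi-bases. These orbits are then put in bijection with subspaces. Finally,
(ii) is deduced from the bound $\prod_{i=1}^d(1-q^{-i})\geq 1-q^{-1}-q^{-2}$ of
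Neumann and Praeger \cite[Lemma 3.5]{NP}, with separate arguments for $q\geq 3$,
for $q=2$ and $d\geq 2$, and for $(d,q)=(1,2)$.

We replace the first two stages by equation \eqref{eq:fix}, from which the bases
can be read off directly. The ideas behind this step are not new. Colouring the
coordinates is the idea of \cite{BC} (see \cite[Lemma 2.8]{BG} and
\cite[Lemma 2.2]{RT} for the resulting criterion for bases of size two), and the
use of column spaces comes from the proof of \cite[Theorem 1.3]{FP}. By taking
the column spaces themselves as colours, we need neither the general theorem nor
the orbit count.

The product estimate and the three cases of the last stage can be dropped
altogether. Part (ii) only requires a Gaussian binomial coefficient to within a
factor of $q^d$. As this coefficient is a product of $d$ fractions, it suffices
to know each fraction to within a factor of $q$, and this is immediate from
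\begin{equation}
\label{eq:basic}
q^d-q^j\geq q^{d-1}\qquad (0\leq j<d).
\end{equation}

The same inequality simplifies the application made in \cite{FP}. Pyber's
conjecture \cite{Pyb}, whose proof was completed by Duyan, Halasi and Mar\'oti
\cite{DHM}, asserts that a primitive group $G$ of degree $n$ has base size at
most a constant multiple of $\log|G|/\log n$. For the affine groups considered in
\cite{FP}, we obtain a bound with leading coefficient $1$.

\begin{cor}
\label{cor:Pyber}
In the notation of Theorem $\ref{thm:main}$, let
$\SL_d(q)^\ell\leq G_0\leq \GL_d(q)\wr L$, where $G_0$ projects onto $L$, and let
$G$ be the affine group $V{:}G_0$ of degree $n=q^{d\ell}$. If $K\geq 1$ and
$D\leq K|L|^{1/\ell}$, then
\[
b_V(G)<\frac{\log|G|}{\log n}+2+\log_2K.
\]
One may take $K=48$ if $L$ is transitive, and $K=8$ if $L$ is primitive,
semiregular, or equal to $S_m\wr S_r$ acting on $mr$ points with $m,r\geq 2$.
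\end{cor}

Since $|G|\geq n$, this implies the bound $C\log|G|/\log n+C+2$ of
\cite[Theorem 1.4]{FP}, for any $C\geq 2$ in the last three cases and for any
$C\geq\log_2(2K)$ when $D\leq K$. The listed values of $K$ rely on published
bounds for distinguishing numbers, which depend on the classification of the
finite simple groups. Theorem \ref{thm:main} uses no cited result.

Section \ref{s:prelim} fixes notation and recalls the linear algebra that we
need. Theorem \ref{thm:main} is proved in Section \ref{s:base}, and Corollary
\ref{cor:Pyber} in Section \ref{s:Pyber}.

\section{Preliminaries}
\label{s:prelim}

An element of $\GL_d(q)\wr L$ has the form $(g_1,\ldots,g_\ell)\sigma$ with
$g_i\in\GL_d(q)$ and $\sigma\in L$. It sends $(v_1,\ldots,v_\ell)\in V_d(q)^\ell$
to the vector whose entry in position $i^\sigma$ is $v_ig_i$.

Let $m\geq 0$. Counting ordered bases shows that the number of $d$-dimensional
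subspaces of $\mathbb{F}_q^m$ is the \textit{Gaussian binomial coefficient}
\begin{equation}
\label{eq:gauss}
\binom{m}{d}_q=\prod_{j=0}^{d-1}\frac{q^m-q^j}{q^d-q^j}.
\end{equation}
For an $m\times d$ matrix $A$ over $\mathbb{F}_q$, write $\col(A)$ for its column
space, and call $A$ \textit{rigid} if $g=1$ is the only element of $\GL_d(q)$
with $Ag=A$.

\begin{lemma}
\label{lemma:linear}
Let $A$ and $B$ be $m\times d$ matrices over $\mathbb{F}_q$.
\begin{itemize}
\item[(i)] There exists $g\in\GL_d(q)$ with $Ag=B$ if and only if
$\col(A)=\col(B)$.
\item[(ii)] If $(d,q)\neq(1,2)$, then $A$ is rigid if and only if it has rank $d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Invertible column operations preserve the column space, and they can turn a
matrix into any chosen basis of its column space followed by zero columns.

(ii) If the rows of $A$ span $V_d(q)$, then $A$ is rigid. Otherwise they lie in a
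hyperplane $U$. There are $q^{d-1}(q-1)\geq 2$ vectors outside $U$, and some
$g\in\GL_d(q)$ fixes $U$ pointwise and sends one of these vectors to another.
Then $Ag=A$ and $g\neq 1$.
\end{proof}

\section{Base sizes of imprimitive linear groups}
\label{s:base}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
(i) Let $b:=b_V(\GL_d(q)\wr L)$. Write $m$ vectors of $V$, not necessarily
distinct, as the rows of a matrix $(A_1\mid\cdots\mid A_\ell)$ with $m\times d$
blocks. The element $(g_1,\ldots,g_\ell)\sigma$ fixes every row precisely when
\begin{equation}
\label{eq:fix}
A_ig_i=A_{i^\sigma}\quad\text{for all } i\in[\ell].
\end{equation}
There is a non-identity solution with $\sigma=1$ exactly when some block is not
rigid. By Lemma \ref{lemma:linear}(i), there is a solution with a given
$\sigma\neq 1$ exactly when $\sigma$ preserves the colouring $i\mapsto\col(A_i)$.
So the rows form a base if and only if all blocks are rigid and this colouring is
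distinguishing for $L$. The blocks can be chosen independently, so $b\leq m$ if
and only if at least $D$ subspaces occur as column spaces of rigid $m\times d$
matrices.

If $(d,q)\neq(1,2)$, then $\binom{m}{d}_q$ subspaces occur by Lemma
\ref{lemma:linear}(ii), so $b=d+s$.

If $(d,q)=(1,2)$, then $\GL_d(q)=1$, so all $2^m$ columns are rigid, and their
spans are distinct. Thus $b=\min\{m:2^m\geq D\}=t$, while
$d+s=\min\{m:2^m-1\geq D\}$. These numbers agree unless $D$ is a power of $2$,
when the second is larger by one.

(ii) Let $m=d+k$ with $k\geq 0$. By \eqref{eq:basic}, each of the $d$ factors in
\eqref{eq:gauss} satisfies
\[
q^k\leq\frac{q^{d+k}-q^j}{q^d-q^j}<\frac{q^{d+k}}{q^{d-1}}=q^{k+1}.
\]
Now $t$ is the least integer with $q^{dt}\geq D$. Taking $k=t$ gives
$\binom{d+t}{d}_q\geq q^{dt}\geq D$, so $s\leq t$. Taking $k=s$ gives
$D\leq\binom{d+s}{d}_q<q^{d(s+1)}$, so $t\leq s+1$.
\end{proof}

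\section{Pyber's conjecture}
\label{s:Pyber}

For the values of $K$ in Corollary \ref{cor:Pyber}, we quote two results. The
first is \cite[Theorem 1.2]{DHM}; the second is due to Seress
\cite[Theorem 2]{Ser} and Dolfi \cite[Lemma 1]{Dol}, following work of Cameron,
Neumann and Saxl \cite{CNS}.

\begin{thm}
\label{thm:dist}
Let $L\leq S_\ell$ have distinguishing number $D$.
\begin{itemize}
\item[(i)] If $L$ is transitive, then $D\leq 48|L|^{1/\ell}$.
\item[(ii)] If $L$ is primitive and does not contain the alternating group on
$[\ell]$, then $D\leq 4$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Corollary $\ref{cor:Pyber}$]
By \eqref{eq:basic}, we have
$|\SL_d(q)|=q^{d-1}\prod_{j=0}^{d-2}(q^d-q^j)\geq q^{d(d-1)}$, so
$|G|\geq n|\SL_d(q)|^\ell|L|\geq n^d|L|$. Adjoining the zero vector to a base for
$\GL_d(q)\wr L$ gives a base for $G$. Hence, by Theorem \ref{thm:main},
\[
b_V(G)\leq d+t+1<d+\frac{\log|L|}{\log n}+\frac{\log K}{d\log q}+2
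\leq\frac{\log|G|}{\log n}+\log_2K+2.
\]

Theorem \ref{thm:dist}(i) gives $K=48$ for transitive $L$, so it remains to
justify $K=8$. If $L$ is semiregular, then $D\leq 2$, since we may give one point
its own colour. If $L$ is primitive, then by Theorem \ref{thm:dist}(ii) either
$D\leq 4$ or $|L|\geq\ell!/2$. In the latter case, the inequality
$k!\geq(k/e)^k$ gives $D\leq\ell\leq 2e|L|^{1/\ell}<8|L|^{1/\ell}$.

For $L=S_m\wr S_r$, we bound $D$ as in \cite{Cha} and \cite[Lemma 2.2]{FP}. Put
$a:=\lceil mr^{1/m}\rceil$. Since $\binom{a}{m}\geq(a/m)^m\geq r$, we may colour
the $r$ blocks bijectively with $r$ different $m$-subsets of a set of $a$
colours, and this colouring is distinguishing. As
$|L|^{1/\ell}\geq(m/e)(r/e)^{1/m}$ and $m\geq 2$, it follows that
\[
D\leq a\leq\tfrac32\,mr^{1/m}\leq\tfrac32\,e^{3/2}|L|^{1/\ell}<8|L|^{1/\ell}.
\qedhere
\]
\end{proof}

\end{document}
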